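\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumptions}{Key Assumptions}
\begin{document}
\title{Invariant Rings without Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A50; Secondary 14R20, 14L30}
\begin{abstract}
By results of Nagata and Winkelmann, the invariant rings of normal
varieties are the rings of functions on normal quasi-affine varieties,
and all of them come from actions of the additive group.
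We remove the normality hypothesis. Over any field, the invariant ring
of any group acting on any variety is the invariant ring of an action
of the additive group on an affine variety. The rings obtained are
exactly the rings of functions on quasi-projective varieties.
Quasi-affine varieties no longer suffice, and our bound for the
dimension of the quasi-projective variety is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field. By a \emph{variety} we mean an integral separated
$k$-scheme of finite type, and by an \emph{affine domain} a finitely
generated $k$-algebra which is a domain. The negative solution of
Hilbert's fourteenth problem leads to the following question.

\medskip
\emph{Which $k$-algebras are of the form $k[V]^G$, for a variety $V$ and
a group $G\subset\Aut_k(V)$? More generally, which are of the form
$k[V]\cap L$, for a field $L$ between $k$ and $k(V)$?}
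\medskip

For normal $V$ the answer is known. Nagata \cite{N} described
$k[V]\cap L$, for normal affine $V$, as an ideal transform of an affine
domain. Winkelmann \cite{W} proved that three classes of rings coincide:
the invariant rings of normal varieties, the rings of functions on normal
quasi-affine varieties, and the invariant rings of the additive group
$G_a$ acting on normal affine varieties. The quasi-affine description
was studied algorithmically by Derksen and Kemper \cite{DK} and refined
geometrically by Dufresne and Kraft \cite{DuK}, again for normal $V$.
It depends on the invariant ring being a Krull ring, which fails in
general.

We answer the question for all varieties. Invariants of $G_a$ are
understood in the sense of group schemes.

\begin{theorem}\label{t1}
For any field $k$ and any $k$-algebra $R$, the conditions below are
equivalent.
\begin{enumerate}
\item $R\simeq k[V]^G$ for a variety $V$ and a subgroup
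$G\subset\Aut_k(V)$.
\item $R\simeq k[V]$ for a quasi-projective variety $V$.
\item $R\simeq k[V]^{G_a}$ for a regular action of $G_a$ on an affine
variety $V$.
\item $R\simeq k[V]\cap L$ for a variety $V$ and a field $L$ between $k$
and $k(V)$.
\end{enumerate}
In characteristic zero one may add:
\begin{enumerate}
\setcounter{enumi}{4}
\item $R$ is isomorphic to the kernel of a locally nilpotent derivation
of an affine domain.
\end{enumerate}
If they hold, then in each of $(1)$--$(4)$ one can take
$\dim V\le\trdeg_kR+1$.
\end{theorem}

We derive this from a structure theorem.

\begin{theorem}\label{t2}
Let $R=k[V]\cap L$, where $V$ is a variety and $L$ is a field between $k$
and $k(V)$. Let $t$ be an indeterminate. There are an element
$0\ne h\in R$ and an affine domain $A$ with
\[
R\subset A\subset A_h=R_h[t]\qquad\text{and}\qquad A\cap\Frac R=R .
\]
\end{theorem}

The difficulty is to manage with a single variable $t$. The singularities
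of $V$ impose linear functional equations on the elements of $R$, and
these equations may involve arbitrarily many variables. The next result
reduces the number of variables without creating new solutions.

\begin{theorem}\label{t3}
Let $B$ be an affine domain contained in a field $K$. Let
$F_1,\dots,F_s\subset K$ be finitely generated extensions of $k$ of
transcendence degree at most $d$, and let $W_j\subset K$ be a
finite-dimensional $F_j$-subspace. Then $B$ has a radical ideal $\fa$ with
\[
\dim B/\fa\le d\qquad\text{and}\qquad \fa\cap(W_1+\dots+W_s)=0 .
\]
\end{theorem}

In characteristic zero this follows from a form of Abel's elimination
method, familiar from web geometry \cite{PP}. Positive characteristic
needs a longer argument, which occupies section~\ref{charp}.

Condition (2) of theorem~\ref{t1} is weaker than its counterpart for
normal varieties, where $V$ is quasi-affine of dimension $\trdeg_kR$.
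Both differences are unavoidable.

\begin{theorem}\label{t4}
Over any field $k$, each of the algebras
\begin{align*}
R'&=k+xk[x,y],\\
R''&=k+\{x^2g(y)+x^3g(y^2):g\in k[y]\}+x^4k[x,y]
\end{align*}
is the invariant ring of a $G_a$-action on an affine threefold.
The algebra $R'$ is integrally closed, but is not the ring of functions
on a quasi-affine variety. The algebra $R''$ is not the ring of functions
on any variety of dimension at most two.
\end{theorem}

The statement of \cite[Theorem 1]{W} asks only that $R$ be integrally
closed, while its proof uses normality of $V$. The algebra $R'$ shows
that the former assumption alone is not enough. This algebra is discussed
in \cite[\S3]{DuK} as one which does not arise from a normal variety.

\section{Preparations}

\subsection{Three known results}
We use the following facts.
\begin{enumerate}
\item[(F1)] A subalgebra $R$ of an affine domain contains an element
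$f\ne0$ such that $R_f$ is finitely generated
(\cite[Proposition 2.1]{G}; see also \cite{DK}).
\item[(F2)] Let $I$ be an ideal of an affine domain $C$. The integral
closure $\overline{I^N}$ lies in $I$ for large $N$. If $X\to\Spec C$ is
a proper birational morphism of varieties, then an element of $C$ which
is a section of $I\OO_X$ lies in $\overline I$. These are Rees's theorem
and the valuative criterion; see \cite{HS}.
\item[(F3)] Let $X\to Y$ be a morphism of schemes of finite type over
$k$, flat over an open set $Y_0\subset Y$. There is a blow-up of $Y$,
with centre outside $Y_0$, over which the strict transform of $X$ is flat
\cite[I, 5.2.2]{RG}.
\end{enumerate}

\subsection{Restriction to hypersurfaces}\label{disc}
In this subsection and the next, $k$ is algebraically closed, $B$ is an
affine domain of dimension $e+1\ge2$, and $K=\Frac B$. The fields
$F_1,\dots,F_s\subset K$ are distinct, have transcendence degree $e$ over
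$k$, and are algebraically closed in $K$. Each $W_j$ is the $F_j$-span of
finitely many elements of $B$, and $W=\sum W_j$.

\begin{proposition}\label{hyp}
The ring $S=B[F_1,\dots,F_s]$ has finitely many non-zero prime ideals
whose intersection meets $W$ only in $0$.
\end{proposition}

We may localize $B$, and we begin by choosing coordinates.

In characteristic zero, $W$ is killed by a differential operator
$\mathcal D\ne0$ on $K$. Indeed, $aF_j$ is killed by
$\xi_j\circ a^{-1}$, where $\xi_j$ is a non-zero $F_j$-derivation of $K$.
The differential operators form a noetherian domain, so finitely many
non-zero ones have a non-zero common left multiple.

In any characteristic, let $y$ be a general linear combination of
generators of $B$. Then $dy\ne0$, and $y$ is transcendental over every
$F_j$. Let $\phi_j$ be a transcendence basis of $F_j$. After localizing,
$\Spec B$ is smooth, $dy$ has no zero, and each
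$(\phi_j,y):\Spec B\to\A^{e+1}$ is a quasi-finite morphism. In
characteristic zero we also arrange that $\mathcal D$ preserves $B$ and
that its symbol takes a unit value on $dy$.

Choose a closed point $z$ and local parameters $x_1,\dots,x_e,u\in B$ at
$z$, with $u=y-y(z)$. Let $\OO\subset K$ be the local ring of the
component of $\{u=0\}$ through $z$. Each $\phi_j$ maps this component
dominantly to $\A^e$. Hence $\OO$ contains $k(\phi_j)$, and so it contains
$F_j$.

Put $E=k(x_2/x_1,\dots,x_e/x_1)((x_1))$, with the $x_1$-adic absolute
value normalized by $|x_i|=1/2$. Taylor expansion at $z$ gives
$K\subset E((u))$ and $\OO=K\cap E[[u]]$. For a power series $g$ over $E$
in one or several variables, with coefficients $g_\mu$, and for $0<r<1$,
we write
\[
\|g\|=\sup_\mu|g_\mu|r^{|\mu|},\qquad [g]_m=\max_{|\mu|\le m}|g_\mu| .
\]
For tuples of series we take the maximum. Let $\cA_r\subset E[[u]]$ be the
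Banach algebra of series with $|g_\mu|r^\mu\to0$. Its norm is
multiplicative. Each element of $\OO$ lies in $\cA_r$ for small $r$.

\begin{lemma}\label{norm}
For all small $r$ we have $S\subset\cA_r$. For such $r$ and every
finite-dimensional $F_j$-subspace $W'\subset\cA_r$, there are $m,\kappa$
with $\|g\|\le\kappa[g]_m$ for all $g\in W'$.
\end{lemma}
\begin{proof}
The elements of $\cA_r$ with $\|g-g(0)\|<|g(0)|$ form a multiplicative
group $H$. Any given unit of $\OO$ lies in $H$ for small $r$.

The valuation induced by $E$ on $\OO/u\OO$ is the order at $z$, so it is
divisorial. Since $\OO/u\OO$ is finite over $F_j$, the restriction to
$F_j$ is divisorial too. Its valuation ring is therefore a localization
$D_{\mathfrak n}$ of an affine domain $D$. Take $r$ so small that $H$
contains a uniformizer and generators of $D$. Then $\|g-g(0)\|<1$ for
$g\in D$, whence $D\setminus\mathfrak n\subset H$ and
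$F_j^\times\subset H$. The first assertion follows.

The closure $\widehat F_j$ of $F_j$ in $\cA_r$ is a complete valued field.
The finite-dimensional $\widehat F_j$-space $\widehat F_jW'$ injects into
$\cA_r/(u^{m+1})$ for large $m$. The quotient norm then defines a second
$\widehat F_j$-norm on this space, and any two such norms are equivalent.
\end{proof}

For $\gamma\in k[x_1,\dots,x_e]$ with $|\gamma|\le r$, the substitution
$u=\gamma$ is a homomorphism $S\to E$ whose kernel contains $u-\gamma$.
It therefore suffices to find finitely many such $\gamma$ with the
property that no non-zero $g\in W$ vanishes at all of them.

\begin{proof}[Proof of proposition~\ref{hyp} in characteristic zero]
Let $m$ be the order of $\mathcal D$. Up to a unit,
\[
\mathcal D=\partial_u^m+\sum_{b<m,\ |\alpha|\le m}
c_{\alpha b}\,\partial_x^\alpha\partial_u^b,
\qquad c_{\alpha b}\in k[[x,u]] .
\]
Take $r$ as in lemma~\ref{norm}, with $r<2^{-m}$. Suppose that
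$0\ne g\in\cA_r$ has $m$ distinct zeros in the disc $|u|\le r$. By
Strassman's theorem, $\|g\|=|g_b|r^b$ for some $b\ge m$. Hence
$\|\partial_u^mg\|=r^{-m}\|g\|$. The other terms of $\mathcal Dg$ have
norm at most $2^mr^{1-m}\|g\|$, which is smaller. Thus $\mathcal Dg\ne0$
and $g\notin W$. So any $m$ distinct values of $\gamma$ will do.
\end{proof}

\subsection{Positive characteristic}\label{charp}
Now let $k$ have characteristic $p>0$. The letters $q,q',Q$ denote powers
of $p$. The monomials in $x_1,\dots,x_e,u$ with all exponents less than
$q$ form a basis of each of $K$, $\OO$, $E[[u]]$ over its subring of
$q$-th powers. This basis is orthogonal for $\|\cdot\|$.

A \emph{$q$-operator} is an $\OO^q$-linear map $\OO\to\OO$. It extends
to an $E[[u]]^q$-linear endomorphism of $E[[u]]$, which is bounded on
$\cA_r$ for small $r$.

Using the monomial basis for $q=p$, define the Cartier operators
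$\lambda_\beta$ by
\[
g=\sum_\beta (x,u)^\beta\,(\lambda_\beta g)^p .
\]
They preserve $K$, $\OO$ and $\cA_r$. For a word $w$ of length $|w|$ in
the indices $\beta$, let $\lambda_w$ be the corresponding composite. The
elements $(\lambda_wg)^{p^i}$ with $|w|=i$ are the coordinates of $g$ in
the monomial basis for $q=p^i$.

Our aim is to choose the points $\gamma$ so that, if $g\in W$ vanishes
at all of them, then so does every $\lambda_wg$. The first lemma is the
finiteness argument from Christol's theorem \cite{C}.

\begin{lemma}\label{stable}
Each $W_j$ lies in a finite-dimensional $F_j$-subspace of $\OO$ which is
stable under all $\lambda_\beta$.
\end{lemma}
\begin{proof}
Let $(b_i)$ be a basis of $F_j$ over $F_j^p$. The finitely many maps
$\psi(g)=\lambda_\beta(b_ig)$ satisfy $\psi(a^pg)=a\psi(g)$. On a normal
projective model $Z$ of $K$, they all send $\OO_Z$ into $\OO_Z(D)$ for any
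sufficiently large effective Weil divisor $D$. Checking at each prime
divisor, we see that they send $\OO_Z(pD)$ into
$\OO_Z(2D)\subset\OO_Z(pD)$. Thus they preserve $U=H^0(Z,\OO_Z(pD))$.
It follows that the $\lambda_\beta$ preserve the $F_j$-span $F_jU$. For
large $D$, the space $F_jU\cap\OO$ has the required properties.
\end{proof}

We replace the $W_j$ by these larger spaces. They still lie in $\cA_r$
for small $r$.

\begin{lemma}\label{thin}
Let $W_j\subset K$ be any finite-dimensional $F_j$-subspaces, and let
$M_j$ be the $K^q$-span of $W_j$. The kernel of the sum map
$\bigoplus_jM_j\to K$ has dimension $o(q^e)$ over $K^q$ as $q\to\infty$.
\end{lemma}
\begin{proof}
First, $\bigcap_qK^qF_j=F_j$. Indeed, an element of the intersection is a
$q$-th power, for every $q$, in the one-variable function field
$\overline F_jK$ over $\overline F_j$. So it is algebraic over $F_j$.
Consequently, a finite family which is linearly independent over $F_j$
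remains so over $K^qF_j$ for large $q$. For its rank over $K^qF_j$ is
eventually constant, and the coefficients expressing it in a maximal
independent subfamily then lie in the intersection of these fields.

We use induction on $s$, the case $s=1$ being trivial. It suffices to show
that $M=M_1\cap\sum_{j\ge2}M_j$ has dimension $o(q^e)$. Choose $v\in F_1$
outside $F_2,\dots,F_s$. For each $j\ge2$ there is a valuation of $K$,
trivial on $F_j$, at which $v$ has a pole. It takes finitely many values
on $W_j\setminus0$. After replacing $v$ by a power, the sum
$\sum_{i\ge0}v^iW_j$ is therefore direct for each $j\ge2$.

Fix $N$. For large $q$, the sums $\sum_{i<N}v^iM_j$ with $j\ge2$ are
direct by the first paragraph. Apply the induction hypothesis to the
spaces $\sum_{i<N}v^iW_j$, $j\ge2$. It shows that the kernel of
\[
M^{\oplus N}\to K,\qquad (m_i)\mapsto\sum_{i<N} v^im_i,
\]
has dimension $o(q^e)$. The image lies in $M_1$, and
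$\dim M_1\le q^e\dim_{F_1}W_1$. Hence
$\limsup q^{-e}\dim M\le N^{-1}\dim_{F_1}W_1$ for every $N$.
\end{proof}

Next we substitute a generic value for $u$. Given $Q$, put $E_0=E^Q$. The
monomials $x^\alpha$ with $0\le\alpha_i<Q$ are an orthogonal basis of $E$
over $E_0$. Take indeterminates $Y=(Y_\alpha)$, and for $g\in E[[u]]$ put
\[
\gamma_Y=\sum_\alpha x^\alpha Y_\alpha,\qquad
g^*=g(\gamma_Y)\in E[[Y]]=\bigoplus_\alpha x^\alpha E_0[[Y]] .
\]
The map $g\mapsto g^*$ is injective, and $\|g^*\|\le\|g\|$. We regard
$g^*$ as a vector with $Q^e$ coordinates in the field
$\Omega=\Frac E_0[[Y]]$.

\begin{lemma}\label{generic}
Let $q'\le Q$, and let $g_i\in E[[u]]$ be finitely many series such that
the $g_i^*$ span an $\Omega$-space of dimension at most $(Q/q')^e$. If
$\sum c_ig_i^*=0$ with $c_i\in\Omega$, then $\sum c_i(\Psi g_i)^*=0$ for
every $q'$-operator $\Psi$.
\end{lemma}
\begin{proof}
We may assume $c_i\in E_0[[Y]]$. The series $G=\sum c_i(Y)g_i(u)$ is
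divisible by $u-\gamma_Y$ in $E[[Y,u]]$. Suppose that
$G=(u-\gamma_Y)^bG'$ with $0<b<q'$ and $G'(Y,\gamma_Y)\ne0$.

Fix $\alpha$. Let $Y'$ be obtained from $Y$ by adding a new variable
$\sigma$ to $Y_\alpha$. Substituting $(Y',\gamma_Y)$ for $(Y,u)$ gives
\[
\sum c_i(Y')\,g_i^*=(-\sigma x^\alpha)^b\,G'(Y',\gamma_Y).
\]
Comparing coefficients of $\sigma^b$, we find that
$x^{b\alpha}G'(Y,\gamma_Y)$ lies in the span of the $g_i^*$. As $\alpha$
varies, these elements span a space of dimension
$(Q/\gcd(b,Q))^e>(Q/q')^e$, a contradiction.

Thus $(u-\gamma_Y)^{q'}$ divides $G$. Let $\Psi$ act on $E[[u]][[Y]]$
coefficientwise. It commutes with multiplication by the $c_i$ and by
$(u-\gamma_Y)^{q'}$. So $\Psi G=\sum c_i\Psi g_i$ vanishes at
$u=\gamma_Y$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{hyp} in characteristic $p$]
\emph{Step 1: two small subspaces.}
Let $T\subset K$ be the sum of the $s$ projections of the kernel in
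lemma~\ref{thin}. Fix $q=p^\nu$, with $\nu\ge1$, so large that
$\dim_{K^q}T\le(q/p)^e$. The images of the $M_j$ in $K/T$ form a direct
sum. We can therefore choose independent $K^q$-linear forms
$P_i:K\to K^q$, with common kernel $T$, each of which is non-zero on at
most one $M_j$. After scaling they are $q$-operators. Write $P=(P_i)$.

For $n\ge1$, let $T_n$ be the set of $g\in K$ such that $\lambda_wg\in T$
whenever $|w|\in\{0,\nu,\dots,(n-1)\nu\}$. It is a vector space over
$K^{q^n}$. An element of $T$ is determined by a fixed set of $\dim T$ of
its coordinates $(\lambda_wg)^q$, $|w|=\nu$. If $g\in T_{n+1}$, then these
$\lambda_wg$ lie in $T_n$. By induction, $\dim T_n\le(q/p)^{en}$.

Put $Q=q^\nu$, $T'=T_\nu$ and $c=\nu(\nu-1)$. Then
$\dim_{K^Q}T'\le(Q/q)^e$. The map $*$ sends $\OO^Q$ into $E_0[[Y]]$. It
sends $\OO^q$ into $E^q[[Y]]$, which has rank $(Q/q)^e$ over $E_0[[Y]]$.
Hence
\begin{equation}\label{dims}
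\dim_\Omega\Omega\,(T\cap\OO)^*\le(Q/p)^e,\qquad
\dim_\Omega\Omega\,(T'\cap\OO)^*\le(Q/q)^e .
\end{equation}

\emph{Step 2: identities.}
Choose $\rho_1,\dots,\rho_l\in T'\cap\OO$ such that the $\rho_i^*$ are a
basis of the second space in \eqref{dims}. Define
\[
\Phi g=\rho_1^*\wedge\dots\wedge\rho_l^*\wedge g^* ,
\]
regarded as a tuple of minors in $E_0[[Y]]$. Then $\Phi$ kills
$T'\cap\OO$. Since $P\rho_i=0$, lemma~\ref{generic} with $q'=q$ gives
\begin{equation}\label{ker}
\Phi g=0\ \Longrightarrow\ Pg=0\qquad\text{for all } g\in E[[u]].
\end{equation}

The space $T'\cap\OO$ is the common kernel of the $Q$-operators
$g\mapsto(P_i\lambda_wg)^{p^{|w|}}$, where $|w|\in\{0,\nu,\dots,c\}$.
Linear algebra over $K^Q$ yields an integer $N\ge0$ and $Q$-operators
$\Psi_{iw}$ such that
\begin{equation}\label{rec}
u^{QN}g-\sum_{i,w}\Psi_{iw}\bigl((P_i\lambda_wg)^{p^{|w|}}\bigr)\in T'
\qquad\text{for all } g\in\OO .
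\end{equation}
Similarly, after increasing $N$, there are $e_i\in\OO$ such that
\[
\tau(g)=u^{QN}g-\sum_i(P_ig)\,e_i\in T\qquad\text{for all } g\in\OO .
\]
Choose $\tau_i\in T\cap\OO$ such that the $\tau_i^*$ are a basis of the
first space in \eqref{dims}, and write $\tau(g)^*=\sum c_i\tau_i^*$.
Apply lemma~\ref{generic} to the $p$-operator
$\Psi g=(\lambda_\beta g)^p$. Since $P_ig\in\OO^p$, we obtain
\begin{equation}\label{cart}
\gamma_Y^{QN}(\Psi g)^*=\sum_ic_i(\Psi\tau_i)^*+\sum_i(P_ig)^*(\Psi e_i)^* .
\end{equation}
Let $\Delta_0$ be a non-zero maximal minor of the matrix of the
$\tau_i^*$ (take $\Delta_0=1$ if $T=0$). By Cramer's rule, each
$\Delta_0c_i$ is a linear combination of the coordinates of $\tau(g)^*$,
whose coefficients are convergent series independent of $g$. Put
$\Delta=\Delta_0\gamma_Y^{QN}$.

\emph{Step 3: estimates.}
Fix $r$ so small that lemma~\ref{norm} applies, that $W$ and the finitely
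many elements chosen above lie in $\cA_r$, and that the operators chosen
above are bounded on $\cA_r$. Below, $g$ ranges over $W$, and $\eta$
ranges over the points with $Q^e$ coordinates in $E_0$ of absolute value
at most $r$. The sign $\ll$ means $\le$ up to a factor independent of $g$,
of $\eta$, and of the number $\eps$ introduced below.

Put $b(g)=\|Pg\|$. Each $P_i(W)$ equals some $P_i(W_j)$, and so is
finite-dimensional over $F_j^q$. By lemma~\ref{norm}, there is $m_0$ with
$b(g)\ll[Pg]_{m_0}$.

Consider the space of $E_0$-linear forms on $E[[u]]$ which depend on
finitely many coefficients. Its dual is $E[[u]]$. It contains the
coefficients of $\Phi$ and the $E_0$-coordinates of the coefficients of
$P$. By \eqref{ker}, each of the latter forms is a finite linear
combination of the former. Hence there is $m$ with
\begin{equation}\label{e1}
b(g)\ll[\Phi g]_m .
\end{equation}
We take $m$ at least as large as the order of $\Delta$ at $Y=0$. The
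definition of $\Phi$, together with \eqref{rec} and \eqref{cart}, gives
\begin{gather}
|(\Phi g)(\eta)|\ll|g(\gamma_\eta)|,\qquad
\|\Phi g\|\ll\max_{|w|\le c}b(\lambda_wg)^{p^{|w|}},\label{e2}\\
|\Delta(\eta)|\,|(\lambda_\beta g)(\gamma_\eta)|^p
\ll\max\{|g(\gamma_\eta)|,\,b(g)\}.\label{e3}
\end{gather}

Put $m'=6p^c(m+1)$. Since $k$ is infinite, there is a finite set
$\Gamma\subset\A^{Q^e}(k)$ which lies on no hypersurface of degree less
than $m'$, and on which the lowest homogeneous part of $\Delta$ has no
zero. Let $\theta$ be a high power of $x_1^Q$, and put
\[
\eps=|\theta|,\qquad a(g)=\max_{\eta\in\theta\Gamma}|g(\gamma_\eta)| .
\]
For $\eta\in\theta\Gamma$, the element $\gamma_\eta$ is a polynomial in
$x$, and $\eps^m\ll|\Delta(\eta)|$ when $\eps$ is small.

Evaluation on $\Gamma$ of polynomials of degree less than $m'$ has a left
inverse with entries in $k$. The terms of $\Phi g$ of degree at least $m'$
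are bounded on $\theta\Gamma$ by $(\eps/r)^{m'}\|\Phi g\|$. Therefore
\[
\eps^m[\Phi g]_m\le\max\Bigl\{\max_{\eta\in\theta\Gamma}|(\Phi g)(\eta)|,\
(\eps/r)^{m'}\|\Phi g\|\Bigr\}.
\]
Put $\delta=\eps^{m+1}$. For small $\eps$, the extra factor $\eps$ absorbs
all constants, and \eqref{e1}--\eqref{e3} give
\begin{align}
\delta\,b(g)&\le\max\Bigl\{a(g),\
\delta^{6p^c}\max_{|w|\le c}b(\lambda_wg)^{p^{|w|}}\Bigr\},\label{f1}\\
\delta\,a(\lambda_\beta g)^p&\le\max\{a(g),\,b(g)\}.\label{f2}
\end{align}

\emph{Step 4: conclusion.}
Let $g\in W$ with $a(g)=0$. We must show that $g=0$. Set
\[
a_i=\max_{|w|=i}\bigl(\delta^4a(\lambda_wg)\bigr)^{p^i},\qquad
b_i=\max_{|w|=i}\bigl(\delta^6b(\lambda_wg)\bigr)^{p^i}.
\]
There is $\kappa\ge1$, independent of $\eps$, such that $a(h)$, $b(h)$ and
$\|\lambda_\beta h\|^p$ are at most $\kappa\|h\|$ for all $h\in W$. Then
$\|\lambda_wg\|^{p^i}\le\kappa^{p^i}\|g\|$ for $|w|=i$. We may assume
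$\delta\le\kappa^{-2}$, so that $a_i,b_i\le\|g\|$ for all $i$.

Every $\lambda_wg$ lies in $W$, so \eqref{f1} and \eqref{f2} apply to it.
Since $4p-1\ge7$, they give
\[
b_i\le\delta\max\{a_i,b_i,\dots,b_{i+c}\},\qquad
a_{i+1}\le\delta\max\{a_i,b_i\}.
\]
Also $a_0=0$. Thus the finite number $\sup_i\max\{a_i,b_i\}$ is at most
$\delta$ times itself, and must be zero. Hence every $\lambda_wg$ vanishes
at $\gamma_\eta$ for $\eta\in\theta\Gamma$. So $g$ vanishes there to order
at least $p^i$ for every $i$, and $g=0$.
\end{proof}

\subsection{Affine domains containing $R$}
We return to an arbitrary field $k$.

\begin{assumptions}
$R$ is a $k$-domain whose quotient field $L$ has transcendence degree $d$.
The element $f\in R$ is a non-zero non-unit, and $R_0\subset R$ is an
affine domain with $f\in R_0$ and $(R_0)_f=R_f$.
\end{assumptions}

In particular $d\ge1$. We call an $R$-algebra $A$ \emph{admissible} if it
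is a finite product of affine domains containing $R$, and $A_f$ is flat
over $R_f$.

\begin{lemma}\label{flat}
Let $A$ be admissible. There are a variety $Y$, a proper morphism
$Y\to\Spec R_0$ which is an isomorphism over $\Spec R_f$, and an open set
$U\subset Y$ containing $\Spec R_f$, with the following properties. We
have $R\subset k[U]$, and the closure $X$ of $\Spec A_f$ in
$\Spec A\times_{\Spec R_0}Y$ is mapped into $U$.
\end{lemma}
\begin{proof}
By (F3) we can choose $Y$ so that $X\to Y$ is flat. Let $U$ be the union
of its image, which is open, with $\Spec R_f$. Write $r\in R$ as $r_0/f^m$
with $r_0\in R_0$. Then $f^m$ divides $r_0$ in every local ring of $X$. By
faithful flatness it does so in every local ring of the image.
\end{proof}

\begin{lemma}\label{lift}
Let $A$ be admissible. For some $n\ge1$ there are an affine domain $C$ with
\[
R[t_1,\dots,t_n]\subset C\subset R_f[t_1,\dots,t_n]
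\]
and a homomorphism of $R$-algebras $C\to A$.
\end{lemma}
\begin{proof}
Map $R_f[t_1,\dots,t_n]$ onto $A_f$ by sending the $t_i$ to generators of
$A$. Let $J$ be the kernel and $C_\infty$ the preimage of $A$. Then $J=fJ$
and $C_\infty/J=A$. Take $X,Y,U$ as in lemma~\ref{flat}.

We claim that every valuation ring $\mathcal V\supset C_\infty$ of
$L(t_1,\dots,t_n)$ has its centre on $Y$ in $U$. This is clear if $f$ is a
unit of $\mathcal V$. Otherwise $\fq=\bigcap_mf^m\mathcal V$ is a prime
ideal which contains $J$ but not $f$. We obtain a morphism
$\Spec\mathcal V/\fq\to\Spec A\times_{\Spec R_0}Y$. It sends the generic
point into $\Spec A_f$, and hence the closed point into $X$. This proves
the claim.

The valuation rings containing $R_0$ form a compact space in the
constructible topology. In this topology it is a closed condition to have
centre outside $U$, and also to contain a given element. Hence the claim
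remains true with $C_\infty$ replaced by some affine subdomain
$C_0\supset R_0[t_1,\dots,t_n]$. Every valuation ring containing $C_0$
then contains $R$. So $C=C_0[R]$ lies in the normalization of $C_0$, and
is therefore an affine domain. It lies in $C_\infty$, and thus maps to
$A$.
\end{proof}

\begin{lemma}\label{multi}
Let $C$ be as in lemma~\ref{lift}, and let $I\subset C$ be an ideal with
$f\in I$ and $\dim C/I\le d-1$. Then there is an ideal
$J\subset L[t_1,\dots,t_n]$ with $J\cap C\subset I$ whose quotient ring
is a finite \'etale $L$-algebra.
\end{lemma}
\begin{proof}
Choose $N$ with $\overline{I^N}\subset I$. Since $\dim C=d+n$, prime
avoidance gives $h_1,\dots,h_n\in I^N$ with
$\dim C/(f,h_1,\dots,h_n)\le d-1$. Let $\pi$ be a monic separable
polynomial over $k$ whose degree $D$ exceeds the total degree in
$t_1,\dots,t_n$ of every $h_i$. For $M\ge N$, let $J_0\subset I^N$ be the
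ideal of $C$ generated by the $n$ elements
\[
h_i+f^M\pi(t_i),
\]
and put $J=J_0L[t_1,\dots,t_n]$.

The $R_f$-module $C_f/J_0C_f$ is free on the monomials with exponents less
than $D$. Likewise, for a variable $\sigma$, the equations
$\sigma h_i+\pi(t_i)=0$ define a finite free $L[\sigma]$-algebra. Its
discriminant is non-zero at $\sigma=0$, and hence at $\sigma=f^{-M}$ for
large $M$. For such $M$ the quotient by $J$ is \'etale.

Let $c\in J\cap C$. By freeness, $f^mc\in J_0$ for some $m$. We conclude
by Ratliff's colon-capturing argument (cf.\ \cite[\S5.4]{HS}). The
blow-up of $J_0$ lies in $\Spec C\times\PP^{n-1}$. Its part over the zero
set of $J_0+fC$ therefore has dimension at most $d+n-2$. So on the
normalized blow-up $Z$, the function $f$ does not vanish on any component
of the Cartier divisor defined by $J_0$. Hence $c$ is a section of
$J_0\OO_Z$, and $c\in\overline{J_0}\subset I$ by (F2).
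\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of theorem~\ref{t3}}
\begin{proof}
Inside an algebraic closure of $K$, replace $B$, $F_j$ and $W_j$ by their
$\bar k$-spans. Then enlarge $B$ so that it contains field generators of
each $F_j$ and a basis of each $W_j$. An ideal which works for the new data
contracts to one which works for the old. So we may assume that $k$ is
algebraically closed, that $K=\Frac B$, and that each $W_j$ is spanned by
elements of $B$.

Put $S=B[F_1,\dots,F_s]$ and $W=\sum W_j$. We show by induction on
$\dim B$ that $S$ has finitely many primes $\mathfrak p$ with
$\trdeg_kS/\mathfrak p\le d$ whose intersection meets $W$ only in $0$.
Contracting this intersection to $B$ gives the theorem.

If $\dim B\le d$, take the zero ideal. If $\dim B=1$ and $d=0$, then $S=B$
and $\dim_kW<\infty$, so finitely many maximal ideals suffice. In the
remaining case, enlarge each $F_j$ to a field of transcendence degree
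$\dim B-1$ which is algebraically closed in $K$, and collect equal fields.
Proposition~\ref{hyp} gives, after contraction, finitely many non-zero
primes $\mathfrak p_i$ of the original ring $S$ with
$W\cap\bigcap\mathfrak p_i=0$. Each $S/\mathfrak p_i$ has smaller
transcendence degree. It is generated by the image of $B$ and by
isomorphic images of the original fields $F_j$. Apply the induction
hypothesis to the image of $W$ in each of these rings.
\end{proof}

\subsection{Proof of theorem~\ref{t2}}
Theorem~\ref{t3} enters through the following lemma.

\begin{lemma}\label{small}
Under the key assumptions, let $C$ be as in lemma~\ref{lift}. There is an
ideal $I\subset C$ with $f\in I$, $\dim C/I\le d-1$ and
$I\cap R=fC\cap R$.
\end{lemma}
\begin{proof}
It suffices to find, for each primary component $\fq$ of $fC$, an ideal
$I\supset\fq$ with $\dim C/I\le d-1$ and $I\cap R=\fq\cap R$.

Lift a Noether normalization of $C/\fq$ to a polynomial ring $B\subset C$.
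Since $\fq$ is primary, the finite $B$-module $C/\fq$ is torsion-free. So
there are finitely many $B$-linear maps $\ell_i:C\to B$ with common kernel
$\fq$. Put $K_0=\Frac B$ and $C'=C\otimes_BK_0$.

Apply lemma~\ref{flat} to $A=C$. The morphism $X\to\Spec C$ is proper and
birational. Choose $N$ with $\overline{\fq^N}\subset\fq$, and let
\[
X'=X\times_{\Spec C}\Spec(C'/\fq^NC').
\]
This scheme is of finite type over $K_0$. By (F2), the kernel of
$C'\to\Gamma(X',\OO_{X'})$ lies in $\fq C'$. Since $C'/\fq^NC'$ is
finite-dimensional over $K_0$, Krull's intersection theorem gives a closed
subscheme $\Spec\Lambda\subset X'$, finite over $K_0$, such that
$C'\to\Lambda$ has the same kernel. Hence each $\ell_i$ factors through a
$K_0$-linear form on $\Lambda$.

Write $\Lambda\otimes_{K_0}\overline K_0=\prod_j\Lambda_j$ with
$\Lambda_j$ local. Each $\Spec\Lambda_j$ maps into an affine open set
$U_j\subset U$, and $R\to\Lambda_j$ factors through $k[U_j]$. Let
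$F_j\subset\overline K_0$ be the field generated by the residues $\bar b$
of the elements $b\in k[U_j]$. Since $\bar f=0$ and $\dim U_j=d$, we have
$\trdeg_kF_j\le d-1$.

The image of $k[U_j]$ in $\Lambda_j$ lies in the $F_j$-algebra generated by
finitely many nilpotent elements $b-\bar b$. This algebra is
finite-dimensional over $F_j$. Consequently all $\ell_i(R)$ lie in a sum
$\sum_jW_j$ of finite-dimensional $F_j$-subspaces of $\overline K_0$.

By theorem~\ref{t3}, there is an ideal $\fa\subset B$ with
$\dim B/\fa\le d-1$ which meets every $\ell_i(R)$ only in $0$. Put
$I=\fq+\fa C$. Then $C/I$ is finite over $B/\fa$. If $r\in I\cap R$, then
$\ell_i(r)\in\fa$ for all $i$. So all $\ell_i(r)$ vanish, and $r\in\fq$.
\end{proof}

\begin{proof}[Proof of the theorem]
We may assume $L=\Frac R$. If $R$ is finitely generated, take $A=R[t]$.
Otherwise, let $A'$ be the product of the coordinate rings of a finite
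affine cover of $V$. By (F1) and generic flatness, we can choose $f$ and
$R_0$ so that the key assumptions hold and $A'$ is admissible. Since
$R=k[V]\cap L$, we have $fA'\cap R=fR$.

Take $C\to A'$ as in lemma~\ref{lift}. Then $fC\cap R=fR$. Take $I$ as in
lemma~\ref{small}, and $J$ as in lemma~\ref{multi}. Replace $J$ by
$J\cap(t_1,\dots,t_n)$, which does not affect the conclusion of
lemma~\ref{multi}.

The field $L$ is infinite. So some linear form in the $t_i$ separates the
geometric points defined by $J$, and hence generates the \'etale quotient.
In suitable linear coordinates $t_i'$ we therefore have
$t_i'\equiv p_i(t_1')\bmod J$, where $p_i\in L[t]$ and $p_1=t$. The
substitution $t_i'\mapsto p_i(t)$ is a surjection
\[
\psi:L[t_1,\dots,t_n]\to L[t]\qquad\text{with}\qquad\ker\psi\subset J .
\]
Put $A=\psi(C)$. This is an affine domain containing $R$. Clearing finitely
many denominators gives $A_h=R_h[t]$ for some non-zero $h\in fR$.

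Let $r\in A\cap L$, say $r=\psi(c)$ with $c\in C$. Then $c-r\in J$.
Evaluating at the origin shows that $r\in R_f$. Let $m\ge0$ be minimal with
$f^mr\in R$. We have $f^mc-f^mr\in J\cap C\subset I$. If $m>0$, it follows
that $f^mr\in I\cap R=fR$, contradicting minimality. Hence $r\in R$.
\end{proof}

\subsection{Proof of theorem~\ref{t1}}
\begin{proof}
In each of (1), (2), (3) we have $R=k[V]\cap\Frac R$, which gives (4). In
characteristic zero, (3) and (5) are equivalent by exponentiation.

Assume (4). If $R$ is finitely generated, use $\Spec R$ with trivial
actions. Otherwise take $A$ and $h$ as in theorem~\ref{t2}. Then
$\dim A=\trdeg_kR+1$.

For large $N$, the substitution $t\mapsto t+h^N\sigma$ sends a finite set
of generators of $A$ into $A[\sigma]$, because $A_h=R_h[t]$. It defines a
$G_a$-action on $\Spec A$ whose invariant ring is $A\cap R_h=R$. This
proves (3). Letting $\sigma$ run through the infinite set $R$, we obtain a
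group of automorphisms of $A$ with the same invariants. This proves (1),
also over finite fields.

For (2), multiply $t$ by a power of $h$ so that $t\in A$. The ring
$R_h=A_h/(t)$ is finitely generated, so $R_h=(R_1)_h$ for an affine domain
$R_1\subset R$ containing $h$. Choose $D\ge1$ and generators
$c_1,\dots,c_m$ of $A$ which have degree at most $D$ in $t$ and which
include $t,t^2,\dots,t^D$. They embed $\Spec A$ in $\A^m_{R_1}$. Let $Z$ be
its closure in $\PP^m_{R_1}$. By the choice of generators, the open part
$Z_h$ is $\PP^1_{R_h}$. Hence $V=\Spec A\cup Z_h$ is a quasi-projective
variety of dimension $\dim A$, and $k[V]=A\cap R_h=R$.
\end{proof}

\section{Two examples}

In this section we prove theorem~\ref{t4}. Let
\[
A_0=\{g\in k[y,t]:g(\sigma,0)=g(\sigma^2,\sigma)\text{ in }k[\sigma]\}.
\]
This ring contains $v=y+t-t^2$ and $t(v-t)$, so $k[y,t]$ is finite over it.
Also $A_0\cap k[y]=k$. Put $A'=A_0+xk[x,y,t]$. Let $A''$ be the set of
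polynomials $\sum g_i(y,t)x^i$ with
\[
g_0\in A_0,\qquad g_1=0,\qquad g_3(\sigma,0)=g_2(\sigma^2,\sigma).
\]
Both $A'$ and $A''$ are rings containing $A_0+x^4k[x,y,t]$. So $k[x,y,t]$
is finite over them, and they are affine domains by the Artin--Tate lemma.
Both are stable under the action $t\mapsto t+x^4\sigma$. Their invariant
rings are $A'\cap k[x,y]=R'$ and $A''\cap k[x,y]=R''$.

\subsection{The algebra $R'$}
An element of $k(x,y)$ which is integral over $R'$ is a polynomial whose
restriction to $\{x=0\}$ is algebraic over $k$, hence constant. So $R'$ is
integrally closed.

Suppose that $R'=k[V]$ with $V$ quasi-affine. Then $V\to\Spec R'$ is an
open immersion. The only prime of $R'$ containing $x$ is
$\mathfrak m=xk[x,y]$. It is not a point of $V$, because
$\mathfrak m/\mathfrak m^2$ has infinite dimension. Thus $x$ has no zero on
$V$ and is a unit of $R'$, which is absurd.

\subsection{The algebra $R''$}
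Suppose that $R''=k[X]$ for a variety $X$ of dimension at most two. Then
$X$ is a surface. It is finite over $\Spec R''_h$ for some non-zero
$h\in x^4R''$, in the sense that $X_h\to\Spec R''_h$ is a finite morphism.
Since $k[X_h]=R''_h$, it follows that $k(X)=k(x,y)$.

The sheaf of algebras $\OO'=\OO_X[x,y]$ satisfies $x^4\OO'\subset\OO_X$. It
therefore defines a variety $X'$, finite over $X$, with a birational
morphism $X'\to\A^2$. The coherent sheaf $\OO'/\OO_X$ is supported on the
curve $D=\{x^4=0\}\subset X$. Let $R^+$ be the set of polynomials in $x,y$
which lie in $\OO_{X,\xi}$ for every generic point $\xi$ of $D$. Then
$R^+/R''$ embeds in the space of sections of $\OO'/\OO_X$ with finite
support, so it has finite dimension. Since $R''\cap x^3k[y]=0$, it suffices
to show that $R^+\cap x^3k[y]$ has infinite dimension.

A point of $X'$ over the generic point of the line $\{x=0\}$ has local ring
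$k[x,y]_{(x)}$. As $X'$ is separated, there is at most one such point
$\xi'$. All other generic points of $\{x=0\}\subset X'$ map to closed
points of $\A^2$. Choose $0\ne\pi\in k[y]$ which is divisible by $x^4$ in
the local rings of all these other points. If $\xi'$ does not exist, then
$x^3\pi k[y]\subset R^+$ and we are done.

Otherwise let $\xi\in X$ be the image of $\xi'$. Choose
$\theta\in\OO_{X,\xi}$ whose residue is transcendental over $k$. At $\xi'$
we have $\theta\equiv\theta_0+x\theta_1\bmod x^2$, with $\theta_i\in k(y)$
and $\theta_0\notin k$. Put
\begin{align*}
w_g&=x^2g(y)+x^3g(y^2),\\
s_g&=\bigl(\theta_0(y)-\theta_0(y^2)\bigr)g(y^2)+\theta_1(y)g(y).
\end{align*}
For $g$ in a suitable non-zero ideal of $k[y]$, the elements $w_g$,
$w_{\theta_0g}$ and $s_g$ are polynomials divisible by $\pi$. Checking at
each point of $X'$ over $\xi$, we find
\[
\theta w_g-w_{\theta_0g}-x^3s_g\in x^4\OO'_\xi\subset\OO_{X,\xi}.
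\]
Since $w_g,w_{\theta_0g}\in R''$, this gives $x^3s_g\in\OO_{X,\xi}$. At the
other generic points of $D$ the same holds because $\pi$ divides $s_g$.
Hence $x^3s_g\in R^+$. Finally $\theta_0(y)\ne\theta_0(y^2)$, so $\deg s_g$
tends to infinity with $\deg g$. This completes the proof of
theorem~\ref{t4}.

\section{Appendix}

Theorem~\ref{t1} does not extend to non-reduced schemes. Let $k$ be
algebraically closed of characteristic $p>0$. Remove a point from $\PP^2$,
and let $\ell\simeq\A^1$ be what remains of a line through it. The
square-zero extension $\OO\oplus\OO_\ell$ defines a quasi-projective scheme
whose ring of functions is $R=k\oplus\eps k[y]$, with $\eps^2=0$.

Suppose that $R=A^{G_a}$ for a finitely generated algebra $A$ with
nilradical $\mathfrak n$. Every invariant of $A/\mathfrak n$ has a $p^m$-th
power which lifts to $R$, so $(A/\mathfrak n)^{G_a}=k$. A non-zero stable
ideal contains a non-zero invariant. Hence $\Spec A/\mathfrak n$ has no
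proper non-empty closed stable subset, and is a single orbit. Each
$\mathfrak n^i/\mathfrak n^{i+1}$ is an equivariant vector bundle on this
orbit, so its invariant sections are determined by their value at one
point. Thus $A^{G_a}$ is finite-dimensional, whereas $R$ is not.

\end{document}
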